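\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\maxp}{\mathsf{mp}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Disp}{\mathsf{Disp}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\TL}{T_{\mathsf{left}}}
\newcommand{\TR}{T_{\mathsf{right}}}
\newcommand{\eps}{\varepsilon}

\title{Stepping Up with Arbitrarily Many Colors\\ and Dispersers for Iterated-Logarithmic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
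Let $r_k(n;q,q)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ has $n$ vertices on which some color is missing. Stepping-up constructions give tower-type lower bounds on this number, but only when $q$ is bounded in terms of $k$. For fixed $k$ and large $q$, no lower bound beyond a single exponential was known. Dubroff, Gir\~ao, Hurley and Yap [Forum Math.\ Sigma'23] asked whether there is a single uniformity $k$ for which a double-exponential bound holds, however many colors each set is required to span.

We answer this question in the affirmative. There is a universal constant $c>0$ such that $r_k(n;q,q)$ grows at least as a tower of height $c\log k$ for every $q$, and even for $q=n$. The same construction gives zero-error dispersers that take a constant number of samples from one source, whose entropy may be any fixed iterated logarithm of its length.
\end{abstract}

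\tableofcontents
\newpage

\section{Introduction}

Ramsey's theorem guarantees that a coloring of the $k$-subsets of a huge set is constant on some large subset. A far more modest request is a large subset on which just one of the colors is absent. Questions of this kind go back to Erd\H{o}s, Hajnal and Rado~\cite{EHR65}, and the case of graphs was studied by Erd\H{o}s and Szemer\'edi~\cite{ES72}.

\begin{definition}[Generalized Ramsey numbers]
For $2\le m\le q$, the number $r_k(n;q,m)$ is the least $N$ such that every $q$-coloring of the $k$-subsets of $[N]$ has a set of $n$ vertices that spans fewer than $m$ colors.
\end{definition}

The classical Ramsey number is the case $m=2$. Lower bounds become harder as $m$ grows, and a lower bound for $m=q$ holds for every $m$. Write $\twr_1(x)=x$ and $\twr_{h+1}(x)=2^{\twr_h(x)}$. For fixed $k$ and $q$, a random coloring and the theorem of Erd\H{o}s and Rado~\cite{ER52} give
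\[
2^{\Omega(n^{k-1})}\;\le\; r_k(n;q,m)\;\le\;\twr_k(O(n)).
\]
For $m=2$ and $q\ge4$, the stepping-up lemma of Erd\H{o}s and Hajnal (see~\cite{GRS90}) shows that the upper bound has the right height. Much less is known for larger $m$. Conlon, Fox and R\"odl~\cite{CFR17} asked whether $r_3(n;q,3)$ is double exponential for some $q$. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite[Problem 6.3]{CFH22} asked for the tower height of $r_k(n;q,q)$.

Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY23} obtained tower-type bounds for $m\ge3$ (see Table~\ref{tab:summary}). Their stepping-up lemmas draw colors from the order patterns of sequences of length $k$, and so they require $m\le k!$. It therefore remained possible that, in every uniformity, the tower collapses to a single exponential once $m$ is large enough. They posed the following problem~\cite[Problem 5.2]{DGHY23}, which we state in our notation.

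\begin{quote}
Is there an integer $k$ such that for every $m$ there are $q$ and $c>0$ with $r_k(n;q,m)\ge 2^{2^{n^c}}$ for all sufficiently large $n$?
\end{quote}

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Construction & Lower bound on $r_k(n;q,m)$ & Range\\ \hline\hline
Random coloring & $2^{\Omega(n^{k-1})}$ & any fixed $m\le q$\\ \hline
Erd\H{o}s--Hajnal & $\twr_k(\Omega(n))$ & $m=2$, $q\ge4$\\ \hline
\cite{MS21} & $2^{n^{2+\Omega(1)}}$ & $k=m=3$, $q\ge9$\\ \hline
\cite{DGHY23} & height about $k-\frac12\log q$ & $m=q$, up to about $4^k$\\ \hline\hline
This work & height $\Omega(\log k)$ & any $m\le q\le n$\\ \hline
\end{tabular}
\caption{Lower bounds on generalized hypergraph Ramsey numbers.}
\label{tab:summary}
\end{table}

We show that the answer is yes. Moreover, one can take $q=m$, the double exponential can be replaced by a tower of any fixed height, and the number of colors may grow with $n$.

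\begin{theorem}[Ramsey numbers]\label{thm:ramsey}
There is a universal constant $C$ with the following property. For all integers $h\ge1$ and $k\ge C^h$, every $n$ that is sufficiently large in terms of $k$, and every $2\le q\le n$,
\[
r_k(n;q,q)>\twr_h(n).
\]
\end{theorem}

\subsection{Dispersers and condensers for repeated samples}

A coloring in which every large set spans all colors is a pseudorandom object of a familiar kind.

\begin{definition}[Zero-error dispersers]
A function $\Disp\colon[N]^t\to[q]$ is a \emph{$t$-sample zero-error disperser} for size $n$ if $\Disp(S^t)=[q]$ for every $S\subseteq[N]$ with $|S|\ge n$.
\end{definition}

Thus $\Disp$ receives $t$ independent samples from a single source of length $\log N$ and entropy $\log n$, and every output must occur with positive probability. These objects are close to the \emph{rainbows} of Fiat and Naor~\cite{FN93}, who showed that constant $t$ suffices when $N$ is exponential in a power of $n$.

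\begin{theorem}[Zero-error dispersers]\label{thm:disp}
There are universal constants $C,n_1$ such that for all $h\ge1$ and $n\ge n_1$ there is a $t$-sample zero-error disperser $\Disp\colon[\twr_h(n)]^t\to[n]$ for size $n$, with $t\le C^h$.
\end{theorem}

It is essential that all samples come from the same source. By a theorem of Erd\H{o}s~\cite{Erd64}, every two-valued function on $[N]^t$ is constant on some product $S_1\times\cdots\times S_t$ with sides of size $\Omega_t((\log N)^{1/(t-1)})$.

Both theorems follow from a reduction that shrinks the universe exponentially and does not shrink the set.

\begin{definition}[Condensers]
A function $\Cond\colon[N]^t\to[N']$ is a \emph{$t$-sample condenser} for size $n$ if $|\Cond(S^t)|\ge n^2$ for every $S\subseteq[N]$ with $|S|\ge n$.
\end{definition}

Our main technical result is that such a reduction needs only a constant number of samples.

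\begin{theorem}[Condensers]\label{thm:cond}
There are universal positive integers $t,c,n_0$ such that for all $N\ge n\ge n_0$ there is a $t$-sample condenser $\Cond\colon[N]^t\to[N']$ for size $n$, with $N'\le(n\log N)^c$.
\end{theorem}

The point is that $N$ may be arbitrarily large compared with $n$. A random function is a condenser only as long as $\log N$ is polynomial in $n$. Our construction also makes random choices, so it is not explicit. We have not tried to optimize the constants, which are very large.

\subsection{Organization of this paper}

Sections~\ref{sec:naming} and~\ref{sec:overview} explain the ideas informally, and the proofs do not depend on them. Section~\ref{sec:prelim} collects notation and standard facts. The two components of the construction, mixers and hash trees, are built in Sections~\ref{sec:mixers} and~\ref{sec:trees}. We define the condenser in Section~\ref{sec:construction} and prove the three theorems in Section~\ref{sec:analysis}. Section~\ref{sec:open} discusses what remains open.

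\section{Overview of the Naming Mechanism}\label{sec:naming}

\subsection{Motivating the naming mechanism}

The stepping-up lemma views $[N]$ as the leaves of a binary tree of depth $\log N$, and maps a pair of leaves to the depth at which their paths split. This reduces the universe from $N$ to $\log N$. However, if $S$ is the set of leaves of a balanced subtree, then its pairs split at only $\log n$ depths. In that case the set has shrunk as much as the universe has.

The same set $S$ has $n-1$ different splitting \emph{nodes}. We would like to output the node itself, but there are about $N$ nodes, far too many for distinct short names. We therefore settle for names that are unique only relative to a few of the samples, which we call an \emph{anchor}. For this we need a tree in which each anchor is relevant to few nodes.

\subsection{Hash trees}

Fix a prime $p$. Two players hold $a,b\in[N]$ and walk down a tree. Each node $w$ has its own random hash function $g_w\colon[N]\to\Z_p$. At $w$ the players announce $g_w(a)$ and $g_w(b)$, and they move to the child indexed by these two messages.

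Fix $a$ and some $x\ne a$, and let $b$ vary. Consider the nodes that the walk can reach before the hash functions have separated $x$ from $a$. At such a node, $x$ and $a$ collide with probability $1/p$. If they do, there are $p$ ways to continue, one for each message of the second player. These nodes therefore form a critical branching process. Its tails are light enough for a union bound over all anchors $(a,x)$. It follows that, down to depth $O(\log N)$, every anchor has only $p\cdot\mathrm{polylog}(N)$ such nodes. We number them, and these numbers are the names.

\subsection{Playing with the naming mechanism}\label{sec:toy}

Here is a first attempt at a condenser. On input $(a,b,x,y)$, follow the walk of $(a,b)$ until $x$ is separated from $a$ or $y$ is separated from $b$. Output the two names of the node at which this happens, and the two messages sent there.

Suppose that only $K$ outputs occur on $S^4$. Draw $a,b$ uniformly from $S$, and let $W$ be the first node at which one of them has been separated from all other members of $S$. Given $a$, the node $W$ is determined by a suitable $x\in S$ and a suitable output. The same is true given $b$. Hence the Shannon entropy of $W$ satisfies
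\begin{equation}\label{eq:toy}
H(W\mid a)+H(W\mid b)\le 2\log n+2\log K.
\end{equation}
On the other hand, one of the players has revealed its entire input, and so the left side is at least $\log n$. This gives no bound on $K$. We need the players to reveal more information than it costs to specify $x$ and $y$.

\section{Overview of the Construction and Analysis}\label{sec:overview}

\subsection{Players that hold tuples}

We give each player a tuple of $d$ elements. An anchor now consists of a tuple $a$, an index $i$, and one alternative $x$ to the entry $a_i$. Given $a$, specifying an anchor still costs about $\log n$ bits, while the other player now has $d\log n$ bits to reveal.

A player cannot announce all $d$ hash values. Each surviving node would then have $p^d$ children, and the branching process would explode. The message must remain a single element of $\Z_p$, so the player announces
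\[
\Mix\big(g_w(a_1),\dots,g_w(a_d)\big)
\]
for a suitable function $\Mix\colon\Z_p^d\to\Z_p$.

We take $p$ to be a large power of $n$. When the inputs come from $S$, each hash value then ranges over a tiny part of $\Z_p$, and there is room for a sum-product phenomenon. We construct $\Mix$ so that on such inputs the message has at least $8$ times the average entropy of the $d$ hash values. Summing over the rounds, the left side of~\eqref{eq:toy} becomes at least $8\log n$. This forces $K=\Omega(n^3)$.

\subsection{Constructing the mixer}

The set $S$ is chosen after the hash functions, and it may release its entropy in many tiny portions. The inequality for $\Mix$ must therefore hold with no additive error.

We combine two estimates. For a random permutation $\sigma$, the map $\sigma(x+y)+z$ gains a constant factor in entropy, up to an error that depends only on how far the inputs are from being constant. The entropy of a long sum of independent variables exceeds any given multiple of that error. A sum of many copies of the first map thus gains a constant factor with no error, and composition raises the factor to $8$.

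\subsection{Relation to earlier techniques}

Recording where two elements split is the idea of the Erd\H{o}s--Hajnal stepping-up lemma. In the two-source dispersers of Barak, Rao, Shaltiel and Wigderson~\cite{BRSW12} and of Cohen~\cite{Coh15}, two samples trace a path in a tree, equality tests select a node on the path, and the analysis fixes short functions of the sources. We use these three devices, with a different tree and a different test. The left side of~\eqref{eq:toy} is the internal information cost of a protocol~\cite{BBCR13}.

Amplifying entropy by a tree of sum-product gates is due to Barak, Impagliazzo and Wigderson~\cite{BIW06}. See~\cite{GGK26} for sum-product estimates for Shannon entropy in prime fields. Lemma~\ref{lem:perm} is a simple sum-capture estimate (compare~\cite{Ste13}), and Lemma~\ref{lem:sums} follows Esseen's Fourier proof of the Kolmogorov--Rogozin inequality~\cite{Ess66}.

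\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and entropy}

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the base $2$ logarithm. All random variables have finite support. Shannon entropy is denoted by $H$. We use the chain rule, the fact that conditioning does not increase entropy, and Gibbs' inequality: $H(X)\le\E\log(1/Q(X))$ for every probability distribution $Q$.

Let $\maxp(X)=\max_x\Pr[X=x]$, so that $H(X)\ge\log(1/\maxp(X))$. For $u\ge0$, let $\beta(u)$ be the entropy of a bit that equals $1$ with probability $\min(u,1/2)$. The function $\beta$ is concave and non-decreasing, it is at most $1$, and
\begin{equation}\label{eq:beta}
u\le u\log(1/u)\le\beta(u)\le u\log(e/u)\qquad\text{for }0<u\le1/2.
\end{equation}
We measure how far $X$ is from being constant by
\[
\omega(X)=\beta\big(1-\maxp(X)\big).
\]

\begin{fact}\label{fact:omega}
For every $X$ we have $H(X)\ge\omega(X)$.
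\end{fact}

\begin{proof}
If $\maxp(X)\le1/2$ then $H(X)\ge1$. Otherwise $\omega(X)$ is the entropy of the indicator that $X$ takes its most likely value.
\end{proof}

\begin{fact}\label{fact:latin}
Let $X_1,\dots,X_d$ be independent. Suppose that $f$ is injective in its $i$th argument whenever the other arguments are fixed. Then $Y=f(X_1,\dots,X_d)$ satisfies $H(Y)\ge H(X_i)$ and $\omega(Y)\ge\omega(X_i)$.
\end{fact}

\begin{proof}
Conditioning on the other arguments gives $H(Y)\ge H(X_i)$ and $\maxp(Y)\le\maxp(X_i)$.
\end{proof}

\subsection{Two-source dispersers on a small universe}

The last step of our construction uses the probabilistic argument of Erd\H{o}s~\cite{Erd47}.

\begin{lemma}\label{lem:erdos}
For all integers $U,q\ge2$ there is a function $D\colon[U]^2\to[q]$ such that $D(A\times B)=[q]$ for all $A,B\subseteq[U]$ of size at least $3q\ln U$.
\end{lemma}

\begin{proof}
Let $s=\lceil3q\ln U\rceil$ and choose $D$ uniformly at random. The probability that some color is missing from some product of two $s$-sets is at most $qU^{2s}e^{-s^2/q}\le qU^{-s}<1$.
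\end{proof}

\section{Mixers}\label{sec:mixers}

\begin{definition}[Mixers]
A function $\Mix\colon\Z_p^d\to\Z_p$ is an \emph{$(n,\gamma)$-mixer} if
\[
H\big(\Mix(X_1,\dots,X_d)\big)\ge\frac{\gamma}{d}\sum_{i=1}^dH(X_i)
\]
for all independent random variables $X_1,\dots,X_d$ on $\Z_p$ that take at most $n$ values each.
\end{definition}

\begin{theorem}\label{thm:mixer}
There are universal positive integers $d,c_0$ such that for every $n\ge2$ and every prime $p\ge n^{c_0}$ there is an $(n,8)$-mixer $\Mix\colon\Z_p^d\to\Z_p$.
\end{theorem}

Throughout this section $p$ is an odd prime.

\subsection{A gate that gains entropy}

\begin{lemma}\label{lem:perm}
There is a permutation $\sigma$ of $\Z_p$ with the following property. For every integer $1\le\ell\le p^{1/8}$ and all non-empty $A_1,\dots,A_4\subseteq\Z_p$ of size at most $\ell$,
\[
\big|\{u\in A_1+A_2:\ \sigma(u)\in A_3+A_4\}\big|<10\ell.
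\]
\end{lemma}

\begin{proof}
Choose $\sigma$ uniformly at random, and fix $\ell$ and the four sets. Both sumsets have size at most $\ell^2$. Any $10\ell$ given points are all mapped into $A_3+A_4$ with probability at most $(\ell^2/p)^{10\ell}$. So the bound fails with probability at most $(\ell^4/p)^{10\ell}\le p^{-5\ell}$. There are at most $p^{4\ell}$ choices for the sets, and $\sum_{\ell\ge1}p^{-\ell}<1$.
\end{proof}

Fix such a permutation, and define
\[
G(x,y,z)=\sigma(x+y)+z.
\]
This function is injective in each argument, so Fact~\ref{fact:latin} applies to it.

\begin{lemma}\label{lem:flat}
There is a universal constant $C_1>0$ with the following property. Let $1\le s\le p^{1/4}$ be an integer, and let $X,Y,Z$ be independent random variables on $\Z_p$ with $\maxp(X),\maxp(Y),\maxp(Z)\le1/s$. Then
\[
H\big(G(X,Y,Z)\big)\ge\tfrac32\log s-C_1.
\]
\end{lemma}

\begin{proof}
Put $\kappa=1280$. By taking $C_1\ge3\log\kappa$ we may assume that $s\ge\kappa^2$. Let $E\subseteq\Z_p$ consist of $s$ values that are most likely for $G(X,Y,Z)$. Let $U$ be uniform on $E$ and independent of $X,Y,Z$. Then
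\[
\Pr[G(X,Y,Z)\in E]=s\alpha,\qquad\text{where }\alpha=\Pr[\sigma(X+Y)=U-Z].
\]

We bound $\alpha$ by sampling. Let $\ell=\lfloor\sqrt s/2\rfloor$, so that $\sqrt s/4\le\ell\le p^{1/8}$. Take $\ell$ independent copies of each of $X,Y,Z,U$. Call $(i_1,i_2,i_3,i_4)\in[\ell]^4$ a \emph{solution} if
\[
\sigma(X_{i_1}+Y_{i_2})=U_{i_3}-Z_{i_4}.
\]
Call a solution \emph{isolated} if no other pair of indices gives the sum $X_{i_1}+Y_{i_2}$, and no other pair gives the difference $U_{i_3}-Z_{i_4}$.

Condition on the four variables of a solution. Every other pair of indices involves a variable that was not fixed, so it gives the same sum or difference with probability at most $1/s$. The solution is thus isolated with probability at least $1-2\ell^2/s\ge1/2$. Hence the expected number of isolated solutions is at least $\ell^4\alpha/2$.

Distinct isolated solutions have distinct values of $X_{i_1}+Y_{i_2}$. By Lemma~\ref{lem:perm}, there are always fewer than $10\ell$ of them. Therefore $\alpha\le20/\ell^3\le\kappa s^{-3/2}$.

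It follows that $E$ has probability at most $\kappa s^{-1/2}$, and that every value outside $E$ has probability at most $\kappa s^{-3/2}$. Counting only the values outside $E$,
\[
H\big(G(X,Y,Z)\big)\ge\Big(1-\frac{\kappa}{\sqrt s}\Big)\log\frac{s^{3/2}}{\kappa}
\ge\frac32\log s-\log\kappa-\frac{3\kappa\log s}{2\sqrt s}.
\]
The last two terms are bounded by a universal constant.
\end{proof}

We next pass to arbitrary distributions. The error term in the following lemma vanishes as the inputs approach constants.

\begin{lemma}\label{lem:gate}
There is a universal constant $C_2\ge1$ such that for all independent $X_1,X_2,X_3$ on $\Z_p$ that take at most $p^{1/4}$ values each,
\[
H\big(G(X_1,X_2,X_3)\big)\ge\frac13\sum_{i=1}^3\Big(1.1\,H(X_i)-C_2\,\omega(X_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $\mu_i$ be the distribution of $X_i$. Define the \emph{level} $\Lambda_i=\lfloor\log(1/\mu_i(X_i))\rfloor$, and let $\rho_i=\Pr[\Lambda_i>0]$.

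We first show that revealing the level costs little entropy. If $\maxp(X_i)>1/2$ then $\rho_i=1-\maxp(X_i)$. Otherwise $\rho_i=1=\omega(X_i)$. In both cases $\rho_i\le\omega(X_i)$, and the indicator of $\Lambda_i>0$ has entropy at most $\omega(X_i)$. Conditioned on $\Lambda_i>0$, apply Gibbs' inequality with the distribution $Q(\lambda)=(2^{1/50}-1)2^{-\lambda/50}$ on the positive integers. As $2^{1/50}-1>2^{-7}$, we get
\[
H(\Lambda_i)\le\omega(X_i)+\frac{\E\Lambda_i}{50}+7\rho_i\le\frac{H(X_i)}{50}+8\,\omega(X_i).
\]
Since $\Lambda_i$ is a function of $X_i$,
\begin{equation}\label{eq:levels}
H(X_i\mid\Lambda_i)\ge0.98\,H(X_i)-8\,\omega(X_i).
\end{equation}

Now fix the values of the three levels. The variables remain independent. Let $n_i$ and $e_i$ be the conditional support size and entropy of $X_i$, and let $V$ be the conditional entropy of $G(X_1,X_2,X_3)$. Probabilities within one level differ by a factor of at most $2$, so every conditional probability of $X_i$ is at most $2/n_i$. Apply Lemma~\ref{lem:flat} with $s=\max(1,\lfloor\min_in_i/2\rfloor)$, which is at least $\min_in_i/4$. As $e_i\le\log n_i$, we obtain
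\[
V\ge\tfrac32\min_ie_i-C_1-3.
\]
By Fact~\ref{fact:latin}, also $V\ge\max_ie_i$. Hence $e_1+e_2+e_3\le2V+\frac23(V+C_1+3)$, that is,
\[
V\ge\tfrac38(e_1+e_2+e_3)-\tfrac14(C_1+3).
\]
If all three levels are $0$, then $e_1=e_2=e_3=0$ and the last term may be dropped. Averaging over the levels gives
\[
H\big(G(X_1,X_2,X_3)\big)\ge\frac38\sum_iH(X_i\mid\Lambda_i)-\frac{C_1+3}{4}\sum_i\rho_i.
\]
The lemma follows from~\eqref{eq:levels}, since $\rho_i\le\omega(X_i)$ and $\frac38\cdot0.98>\frac{1.1}{3}$.
\end{proof}

\subsection{Absorbing the error}

\begin{lemma}\label{lem:sums}
For every $\Gamma\ge1$ there is an integer $r$ such that for every prime $p\ge r$ and all independent $Y_1,\dots,Y_r$ on $\Z_p$,
\[
H(Y_1+\cdots+Y_r)\ge\frac{\Gamma}{r}\sum_{j=1}^r\omega(Y_j).
\]
\end{lemma}

\begin{proof}
We take $r\ge16$ large in terms of $\Gamma$. Let $Y=\sum_jY_j$, let $Y_j'$ be an independent copy of $Y_j$, and put $\Delta=\sum_j\Pr[Y_j\ne Y_j']$. Since $\Pr[Y_j=Y_j']\le\maxp(Y_j)$ and $\beta$ is concave and non-decreasing,
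\[
\frac1r\sum_j\omega(Y_j)\le\beta(\Delta/r).
\]
It thus suffices to prove that $H(Y)\ge\Gamma\beta(\Delta/r)$. We may assume that $\Delta>0$.

Let $\nu(z)=\Delta^{-1}\sum_j\Pr[Y_j-Y_j'=z]$ for $z\in\Z_p\setminus\{0\}$. This is a probability distribution. For every $\xi\in\Z_p$ we have
\[
\big|\E e^{2\pi\mathrm{i}\xi Y_j/p}\big|^2=1-2\E\sin^2\big(\pi\xi(Y_j-Y_j')/p\big).
\]
Using $1-u\le e^{-u}$ and then Jensen's inequality,
\[
\big|\E e^{2\pi\mathrm{i}\xi Y/p}\big|
\le\exp\Big(-\Delta\E_{z\sim\nu}\sin^2(\pi\xi z/p)\Big)
\le\E_{z\sim\nu}e^{-\Delta\sin^2(\pi\xi z/p)}.
\]
Multiplication by $z\ne0$ permutes $\Z_p$. Fourier inversion therefore gives
\begin{equation}\label{eq:fourier}
\maxp(Y)\le\frac1p\sum_{\xi\in\Z_p}e^{-\Delta\sin^2(\pi\xi/p)}.
\end{equation}

Suppose first that $\Delta\ge\sqrt r$. Since $\sin^2(\pi u)\ge4u^2$ for $|u|\le1/2$, Equation~\eqref{eq:fourier} yields
\[
\maxp(Y)\le\frac1p+\int_{-\infty}^{\infty}e^{-4\Delta u^2}\,du\le\frac1p+\frac1{\sqrt\Delta}\le2r^{-1/4}.
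\]
For large $r$ we get $H(Y)\ge\frac14\log r-1\ge\Gamma\ge\Gamma\beta(\Delta/r)$.

Suppose now that $\Delta<\sqrt r$. Put $\theta=\min(\Delta,1)/4$ and $\eps=4/\sqrt r$, so that $\Delta/r\le\eps\theta$. We have $1-e^{-\Delta u}\ge(1-e^{-\Delta})u$ for $u\in[0,1]$, and the average of $\sin^2(\pi\xi/p)$ over $\xi$ is $1/2$. So~\eqref{eq:fourier} gives
\[
1-\maxp(Y)\ge(1-e^{-\Delta})/2\ge\theta.
\]
By Fact~\ref{fact:omega}, $H(Y)\ge\beta(\theta)$. Using~\eqref{eq:beta} and $\log(1/\theta)\ge1$,
\[
\beta(\Delta/r)\le\eps\theta\log\frac{e}{\eps\theta}
\le\eps\log\frac{2e}{\eps}\cdot\theta\log\frac1\theta
\le\eps\log\frac{2e}{\eps}\cdot H(Y).
\]
For large $r$, the factor $\eps\log(2e/\eps)$ is at most $1/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixer}]
Let $r$ be given by Lemma~\ref{lem:sums} for $\Gamma=100\,C_2$, and assume that $p\ge r$. Define
\[
\Mix_0(x_1,\dots,x_{3r})=\sum_{j=1}^rG(x_{3j-2},x_{3j-1},x_{3j}).
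\]
We claim that $\Mix_0$ is a $(p^{1/4},1.08)$-mixer. Let $X_1,\dots,X_{3r}$ be independent, with at most $p^{1/4}$ values each. Let $\bar H$ and $\bar\omega$ be the averages of $H(X_i)$ and $\omega(X_i)$. Denote the $r$ summands by $Y_1,\dots,Y_r$ and their sum by $Y$. By Fact~\ref{fact:latin} and Lemma~\ref{lem:gate},
\[
H(Y)\ge\frac1r\sum_jH(Y_j)\ge1.1\,\bar H-C_2\,\bar\omega.
\]
By Lemma~\ref{lem:sums} and Fact~\ref{fact:latin},
\[
H(Y)\ge\frac{100\,C_2}{r}\sum_j\omega(Y_j)\ge100\,C_2\,\bar\omega.
\]
Together these give $1.01\,H(Y)\ge1.1\,\bar H$, which proves the claim.

Let $\Mix$ be the complete $3r$-ary tree of depth $28$ with a copy of $\Mix_0$ at every gate. It has $d=(3r)^{28}$ inputs. Choose $c_0$ so that $c_0\ge4d$ and $2^{c_0}\ge r$. Suppose that the inputs are independent and take at most $n$ values each. Then the inputs of every gate are independent and take at most $n^d\le p^{1/4}$ values each. So the average entropy grows by a factor of at least $1.08$ from each layer to the next. Finally, $1.08^{28}>8$.
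\end{proof}

\section{Hash Trees and Anchors}\label{sec:trees}

In this section we fix a prime $p$, a function $\Mix\colon\Z_p^d\to\Z_p$, and an integer $N\ge16d$. We set
\[
L=\lceil(2d+3)\log N\rceil.
\]

\begin{definition}[Hash trees]
A \emph{node} of depth $j$, where $0\le j\le L$, is a sequence of $j$ elements of $\Z_p^2$. The root is the empty sequence. The children of a node $w$ of depth less than $L$ are the sequences $w\circ(z,z')$ obtained by appending one pair. A \emph{hash tree} assigns to each such $w$ a function $g_w\colon[N]\to\Z_p$. The \emph{message} of $a\in[N]^d$ at $w$ is
\[
\msg_w(a)=\Mix\big(g_w(a_1),\dots,g_w(a_d)\big).
\]
\end{definition}

\begin{definition}[Paths]
The \emph{path} of a pair $a,b\in[N]^d$ is the sequence of nodes $w_0,\dots,w_L$, where $w_0$ is the root and
\[
w_{j+1}=w_j\circ\big(\msg_{w_j}(a),\msg_{w_j}(b)\big).
\]
\end{definition}

\begin{definition}[Anchors]
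An \emph{anchor} is a triple $(a,i,x)$ with $a\in[N]^d$, $i\in[d]$ and $x\in[N]\setminus\{a_i\}$. It \emph{survives} at $w$ if $g_w(x)=g_w(a_i)$. Its \emph{left tree} $\TL(a,i,x)$ is the smallest set of nodes that contains the root and obeys the following rule. If it contains a node $w$ of depth less than $L$ at which the anchor survives, then it contains the $p$ children
\[
w\circ(\msg_w(a),z),\qquad z\in\Z_p.
\]
The \emph{right tree} $\TR(a,i,x)$ is defined in the same way, with the children $w\circ(z,\msg_w(a))$.
\end{definition}

The next fact follows from the definitions by induction on $j$.

\begin{fact}\label{fact:path}
Let $w_0,\dots,w_L$ be the path of $(a,b)$, and let $(a,i,x)$ and $(b,i',y)$ be anchors. Then $w_j\in\TL(a,i,x)$ if and only if $(a,i,x)$ survives at all of $w_0,\dots,w_{j-1}$. Likewise, $w_j\in\TR(b,i',y)$ if and only if $(b,i',y)$ survives at all of these nodes.
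\end{fact}

\begin{lemma}\label{lem:tree}
There is a hash tree with the following two properties.
\begin{enumerate}
\item The left tree and the right tree of every anchor have at most $pL^3$ nodes each.
\item For all $a,b\in[N]^d$, no anchor of the form $(a,i,x)$ or $(b,i,x)$ survives at all of the nodes $w_0,\dots,w_{L-1}$ of the path of $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all values $g_w(x)$ independently and uniformly.

Fix an anchor and one of its two trees. For $1\le j\le L$, let $Y_j$ be the number of nodes of depth $j-1$ in this tree at which the anchor survives. Then $Y_1\le1$, and the tree has exactly $pY_j$ nodes of depth $j$.

For $j<L$, condition on the hash functions at all depths less than $j$. This determines $Y_j$ and the $pY_j$ nodes of depth $j$. The anchor survives at each of them independently with probability $1/p$. So, under this conditioning,
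\[
\E\Big(1+\frac1{j+1}\Big)^{Y_{j+1}}
=\Big(1+\frac1{p(j+1)}\Big)^{pY_j}
\le e^{Y_j/(j+1)}
\le\Big(1+\frac1j\Big)^{Y_j}.
\]
By induction, $\E(1+1/j)^{Y_j}\le\E2^{Y_1}\le2$ for every $j$. Since $(1+1/j)^j\ge2$, Markov's inequality gives
\[
\Pr[Y_j\ge jL]\le2\cdot2^{-L}.
\]
If $Y_j<jL$ for all $j$, then the tree has at most $1+p\sum_{j=1}^L(jL-1)\le pL^3$ nodes. There are at most $2dN^{d+1}$ trees. Hence the first property fails with probability at most $4dLN^{d+1}2^{-L}$.

For the second property, fix $a,b$ and an anchor. The node $w_j$ is determined by the hash functions at depths less than $j$, and given these, the anchor survives at $w_j$ with probability $1/p$. It thus survives at all $L$ nodes with probability $p^{-L}$. So the second property fails with probability at most $2dN^{2d+1}2^{-L}$.

We have $2^{-L}\le N^{-2d-3}$ and $L\le N^2$. The two failure probabilities therefore add up to at most $4d/N+2d/N^2<1$.
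\end{proof}

\section{The Condenser}\label{sec:construction}

Let $d,c_0$ be the constants of Theorem~\ref{thm:mixer}. Set $t=2d+2$ and $n_0=16d^2$, and let $N\ge n\ge n_0$. Fix a prime $n^{c_0}\le p\le2n^{c_0}$, an $(n,8)$-mixer $\Mix\colon\Z_p^d\to\Z_p$, and a hash tree as in Lemma~\ref{lem:tree}. In each left tree and each right tree, assign distinct numbers from $[pL^3]$ to the nodes. We call the number of a node its \emph{name} in that tree.

We write an element of $[N]^t$ as $(a,b,x,y)$, with $a,b\in[N]^d$ and $x,y\in[N]$. The value $\Cond(a,b,x,y)$ is defined in three steps.

\subsubsection*{Step 1 -- Follow the path}
Compute the path $w_0,\dots,w_L$ of $(a,b)$.

\subsubsection*{Step 2 -- Select a node for each pair of anchors}
For each $(i,i')\in[d]^2$ with $x\ne a_i$ and $y\ne b_{i'}$, let $v_{i,i'}$ be the deepest node of the path that lies in both $\TL(a,i,x)$ and $\TR(b,i',y)$. The root lies in both trees, so this node exists. Its depth is less than $L$, by Fact~\ref{fact:path} and the second property in Lemma~\ref{lem:tree}.

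\subsubsection*{Step 3 -- Output the names}
For each such pair $(i,i')$, the \emph{record} $R_{i,i'}$ consists of the following data about $v=v_{i,i'}$:
\begin{itemize}
\item the name of $v$ in $\TL(a,i,x)$;
\item the name of $v$ in $\TR(b,i',y)$;
\item the two messages $\msg_v(a)$ and $\msg_v(b)$.
\end{itemize}
If $x=a_i$ or $y=b_{i'}$, put $R_{i,i'}=\bot$. The output is
\[
\Cond(a,b,x,y)=\big(R_{i,i'}\big)_{(i,i')\in[d]^2}.
\]

The number of possible outputs is at most $N'=(p^4L^6+1)^{d^2}$. Since $p\le2n^{c_0}$ and $L=O(\log N)$, we have $N'\le(n\log N)^c$ for a universal integer $c$.

\section{Analysis of the Construction}\label{sec:analysis}

Fix $S\subseteq[N]$ with $|S|=n$, and let $K=|\Cond(S^t)|$. To prove Theorem~\ref{thm:cond} we must show that $K\ge n^2$.

The hash tree is now fixed. The only randomness is that of two independent, uniformly distributed tuples $a,b\in S^d$. Let $w_0,\dots,w_L$ be their path. For $i\in[d]$ and $0\le j\le L$, define
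\begin{align*}
A_i^j&=\{x\in S:\ g_{w_l}(x)=g_{w_l}(a_i)\text{ for all }l<j\},\\
B_i^j&=\{y\in S:\ g_{w_l}(y)=g_{w_l}(b_i)\text{ for all }l<j\}.
\end{align*}
These sets decrease with $j$, and they contain $a_i$ and $b_i$, respectively. They all equal $S$ for $j=0$. By the second property in Lemma~\ref{lem:tree}, they are all singletons for $j=L$.

Let $\tau$ be the least $j$ such that $A_1^j,\dots,A_d^j$ are all singletons or $B_1^j,\dots,B_d^j$ are all singletons. Then $1\le\tau\le L$. We put
\[
W=w_\tau
\]
and bound $H(W\mid a)+H(W\mid b)$ from both sides.

\subsection{The outputs describe the stopping node}

\begin{claim}\label{claim:upper}
Each of $H(W\mid a)$ and $H(W\mid b)$ is at most $\log(d^2nK)$.
\end{claim}

\begin{proof}
Consider any $a,b\in S^d$. By the minimality of $\tau$, there are $i,i'\in[d]$ and elements
\[
x\in A_i^{\tau-1}\setminus\{a_i\},\qquad y\in B_{i'}^{\tau-1}\setminus\{b_{i'}\}.
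\]
By Fact~\ref{fact:path}, the node $w_{\tau-1}$ lies in both $\TL(a,i,x)$ and $\TR(b,i',y)$. At least one of $A_i^\tau$ and $B_{i'}^\tau$ is a singleton, so no later node of the path lies in both trees. Thus, on input $(a,b,x,y)\in S^t$, Step 2 selects $v_{i,i'}=w_{\tau-1}$.

We can now recover $W$ from $a$, the indices $i,i'$, the element $x$, and the output $\Cond(a,b,x,y)$. Indeed, $(a,i,x)$ determines the left tree and its names. The record $R_{i,i'}$ then identifies $w_{\tau-1}$ in this tree, and it contains the two messages that extend $w_{\tau-1}$ to $W$.

Hence, for fixed $a$, the node $W$ takes at most $d^2nK$ values. The same argument with the right tree applies for fixed $b$.
\end{proof}

\subsection{The stopping node has high entropy}

The messages of $b$ create dependencies between its entries. To avoid them, we condition on the individual hash values. For $0\le j\le L$, let $V_j$ consist of the tuple $a$ and of all values $g_{w_l}(b_i)$ with $l<j$ and $i\in[d]$.

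\begin{claim}\label{claim:box}
The value of $V_j$ determines the nodes $w_0,\dots,w_j$ and the sets $A_i^l,B_i^l$ for all $l\le j$. Conditioned on any value of $V_j$, the tuple $b$ is uniform on $B_1^j\times\cdots\times B_d^j$.
\end{claim}

\begin{proof}
For $j=0$ this holds because $a$ and $b$ are independent. Assume the claim for $j$, and fix the value of $V_j$. Then $g_{w_j}$ is a fixed function. The variable $V_{j+1}$ reveals in addition the values $g_{w_j}(b_1),\dots,g_{w_j}(b_d)$. Together with $a$, these determine both messages at $w_j$, the node $w_{j+1}$, and all sets $A_i^{j+1},B_i^{j+1}$. Conditioning on them restricts each $b_i$ separately, from $B_i^j$ to $B_i^{j+1}$.
\end{proof}

\begin{claim}\label{claim:lower}
We have
\[
H(W\mid a)\ge\frac8d\,\E\sum_{i=1}^d\log\frac{n}{|B_i^\tau|}
\qquad\text{and}\qquad
H(W\mid b)\ge\frac8d\,\E\sum_{i=1}^d\log\frac{n}{|A_i^\tau|}.
\]
\end{claim}

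\begin{proof}
We prove the first inequality. The second follows by exchanging the roles of $a$ and $b$, here and in Claim~\ref{claim:box}.

For $0\le j<L$, let $M_j=\msg_{w_j}(b)$ if $j<\tau$, and let $M_j=\bot$ otherwise. The node $W$ determines every $M_j$. By Claim~\ref{claim:box}, the value of $V_j$ determines whether $l<\tau$ for each $l\le j$, and it determines $a,M_0,\dots,M_{j-1}$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
H(W\mid a)\ge\sum_{j=0}^{L-1}H(M_j\mid a,M_0,\dots,M_{j-1})\ge\sum_{j=0}^{L-1}H(M_j\mid V_j).
\end{equation}

Fix a value $v$ of $V_j$ for which $j<\tau$. By Claim~\ref{claim:box}, the variables $X_i=g_{w_j}(b_i)$ are conditionally independent, and each takes at most $n$ values. The conditional probability of the value taken by $X_i$ is $|B_i^{j+1}|/|B_i^j|$. Since $M_j=\Mix(X_1,\dots,X_d)$ and $\Mix$ is an $(n,8)$-mixer,
\[
H(M_j\mid V_j=v)\ge\frac8d\sum_{i=1}^dH(X_i\mid V_j=v)
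=\frac8d\,\E\bigg[\sum_{i=1}^d\log\frac{|B_i^j|}{|B_i^{j+1}|}\ \bigg|\ V_j=v\bigg].
\]
The values $v$ for which $j\ge\tau$ contribute $0$. Averaging over $v$ and substituting in~\eqref{eq:chain},
\[
H(W\mid a)\ge\frac8d\,\E\sum_{i=1}^d\sum_{j=0}^{\tau-1}\log\frac{|B_i^j|}{|B_i^{j+1}|}.
\]
The inner sum telescopes to $\log(n/|B_i^\tau|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Add the two inequalities of Claim~\ref{claim:lower}. All $2d$ logarithms are non-negative, and by the definition of $\tau$ at least $d$ of them equal $\log n$. With Claim~\ref{claim:upper}, this gives
\[
8\log n\le H(W\mid a)+H(W\mid b)\le2\log(d^2nK).
\]
Hence $K\ge n^3/d^2\ge n^2$.
\end{proof}

\subsection{From condensers to dispersers and colorings}

Let $t,c,n_0$ be the constants of Theorem~\ref{thm:cond}, and set $C=2t$.

\begin{claim}\label{claim:iterate}
For all $h\ge1$ and $n\ge\max(n_0,3c)$ there is a $t^h$-sample condenser for size $n$ from the universe $[\twr_{h+1}(n)]$ to $[n^{3c}]$.
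\end{claim}

\begin{proof}
Put $N_j=\twr_{j+1}(n)^{3c}$ for $j\ge0$. For $j\ge1$ we have
\[
(n\log N_j)^c=\big(3c\cdot n\cdot\twr_j(n)\big)^c\le\twr_j(n)^{3c}=N_{j-1}.
\]
So Theorem~\ref{thm:cond} provides condensers $\Cond_j\colon[N_j]^t\to[N_{j-1}]$ for size $n$.

Let $F_1=\Cond_1$. For $j\ge2$, define $F_j\colon[N_j]^{t^j}\to[N_0]$ as follows. Split the input into $t^{j-1}$ blocks of length $t$, apply $\Cond_j$ to each block, and apply $F_{j-1}$ to the results. If $|S|\ge n$, then $S'=\Cond_j(S^t)$ has at least $n$ elements, and
\[
F_j\big(S^{t^j}\big)=F_{j-1}\big((S')^{t^{j-1}}\big).
\]
By induction, every $F_j$ is a condenser for size $n$. Restrict $F_h$ to the universe $[\twr_{h+1}(n)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
Let $F$ be the condenser of Claim~\ref{claim:iterate}, restricted to $[\twr_h(n)]$. Let $D$ be given by Lemma~\ref{lem:erdos} with $U=n^{3c}$ and $q=n$. Define
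\[
\Disp(z,z')=D\big(F(z),F(z')\big).
\]
This function takes $2t^h\le C^h$ samples. It is a zero-error disperser for size $n$ as soon as $n^2\ge9c\,n\ln n$.
\end{proof}

For Theorem~\ref{thm:ramsey} it remains to pass from tuples to sets.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Put $u=t^h$, so that $k\ge2u$. Let $n'=\lfloor n/2\rfloor-k$ and $N=\twr_h(n)$. For large $n$ we have $2^{n'}\ge n$, and so $\twr_{h+1}(n')\ge N$. Claim~\ref{claim:iterate} thus gives a condenser $F\colon[N]^u\to[n^{3c}]$ for size $n'$.

For a $u$-set $e=\{e_1<\cdots<e_u\}\subseteq[N]$, let $F^*(e)$ be the list of the $u^u$ values
\[
F(e_{i_1},\dots,e_{i_u}),\qquad(i_1,\dots,i_u)\in[u]^u.
\]
We regard $F^*(e)$ as an element of $[U]$, where $U=n^{3cu^u}$. Let $S'$ be a set of size $n'\ge u$. The entries of any tuple in $(S')^u$ lie in some $u$-subset of $S'$. Hence $F^*$ takes at least $(n')^2/u^u$ values on the $u$-subsets of $S'$. As $q\le n$, this number exceeds $3q\ln U$ when $n$ is large in terms of $k$.

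Let $D\colon[U]^2\to[q]$ be given by Lemma~\ref{lem:erdos}. Given a $k$-subset of $[N]$, let $e$ consist of its $u$ smallest elements and let $e'$ consist of the next $u$. Assign to it the color
\[
D\big(F^*(e),F^*(e')\big).
\]

Consider any $n$-set $S\subseteq[N]$. Let $S_1$ consist of its $n'$ smallest elements and let $S_2$ consist of the next $n'$. By the choice of $D$, each of the $q$ colors equals $D(F^*(e),F^*(e'))$ for some $u$-sets $e\subseteq S_1$ and $e'\subseteq S_2$. At least $2k$ elements of $S$ lie above $S_2$, and adding $k-2u$ of them to $e\cup e'$ gives a $k$-subset of $S$ with that color. So every $n$-set spans all $q$ colors, and $r_k(n;q,q)>N$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{The tower height.}
We have shown that the tower height of $r_k(n;q,q)$ tends to infinity with $k$, uniformly in $q$. Each application of the condenser multiplies the number of samples by a constant, and so the height we obtain is logarithmic in $k$. Conlon et al.~\cite{CFH22} ask whether the height is at least $k-O(1)$ for all $q$. This remains open, as does a height of $\Omega(k)$.

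\paragraph{Small uniformity.}
Our double-exponential bound holds in a very large constant uniformity, because the mixer has many inputs. What is the least uniformity that suffices? Our argument says nothing about the question of Conlon, Fox and R\"odl~\cite{CFR17} on triples.

\paragraph{An explicit construction.}
Can the condenser be made computable in time polynomial in $n$ and $\log N$? The main obstacle is Lemma~\ref{lem:tree}. One needs explicit hash functions for which the branching process of every anchor stays small.

\end{document}
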